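\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\Dlog}{\ensuremath{\Delta^p_2[\log n]}}
\newcommand{\np}{\ensuremath{\mathrm{NP}}}
\newcommand{\conp}{\ensuremath{\mathrm{coNP}}}
\newcommand{\nppp}{\ensuremath{\mathrm{NP}^{\mathrm{PP}}}}
\newcommand{\pspace}{\ensuremath{\mathrm{PSPACE}}}
\newcommand{\var}{\mathit{Var}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}

\title{Optimal Choices in DPLL and Resolution\\ via Hitting Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The running time of backtracking and of DPLL is governed by the variables
they branch on. Liberatore proved that recognizing an optimal branching
variable is \Dlog-hard for both. His proof rests on an exponential lower
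bound on proof size, and on lemmas about the optimal trees of combined
formulae. We give a short proof that needs neither. It uses one Horn
formula, whose optimal search trees are paths that list a minimum hitting
set. Two other results of his are strengthened along the same lines.
Optimal choice under restricted branching, known to be \nppp-hard, is
\pspace-complete. Optimal choice in regular resolution, known to be
\np-hard and \conp-hard, is \Dlog-hard.
\end{abstract}

\section{Introduction}

Backtracking refutes a set of clauses by picking a variable and refuting the
two sets obtained by fixing its value. DPLL \cite{dp,dll} does the same, but
simplifies the clauses before each choice. Resolution \cite{robinson}
instead picks two clauses and derives a third. In all three methods the size
of the refutation depends on what is picked, and one would like to know how
difficult it is to pick well. For backtracking and DPLL, Liberatore first
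showed that the problem is \np-hard and \conp-hard \cite{lib00}, and then
that it is \Dlog-hard \cite{lib06}. The latter is the main result of
\cite{lib06} (Theorem~1 and Corollary~2 of the arXiv version), and the
purpose of this paper is to prove it more simply.

The original argument separates satisfiable from unsatisfiable formulae by
padding them with formulae that require exponentially large trees. These
come from Urquhart's lower bound \cite{urquhart}, which relies on expander
graphs. The pieces are assembled by nested unions and sums, and the effect
of each operation on optimal trees has to be determined. We are not aware of
any later proof.

We replace all of this with the remark that a tree has at least as many
nodes as it has distinct variables. Given a family of sets, we write down a
Horn formula that cannot be refuted without mentioning a hitting set of the
family, and that can be refuted by mentioning each variable once. An element
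is then an optimal branching variable exactly when it lies in a minimum
hitting set. The whole proof consists of Lemma~\ref{member} and
Section~\ref{sec-dpll}. The only result it quotes is the hardness of the
parity problem from which \cite{lib06} also starts.

The ingredients have been used before. The Horn formula is a depth-two case
of the encoding of monotone circuits by which Alekhnovich, Buss, Moran and
Pitassi \cite{abmp} proved proof length hard to approximate.
Lemma~\ref{member} is a hitting set version of the theorem of Hemaspaandra,
Spakowski and Vogel \cite{hsv} on membership in a minimum vertex cover, and
follows their idea of comparing two optima. The passage from backtracking to
DPLL is the doubling of variables from \cite{lib00}. We prove what we need
of each. Our contribution is to see that together they give the theorem,
with no large refutations involved.

Section~\ref{sec-prelim} contains the definitions and the lemma on hitting
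sets. The main theorem is proved in Section~\ref{sec-dpll}. The next two
sections, which that proof does not need, apply hitting sets to restricted
branching (Section~\ref{sec-restricted}) and to regular resolution
(Section~\ref{sec-resolution}). Section~\ref{sec-conclusions} discusses
related work and what remains open.

\section{Preliminaries}
\label{sec-prelim}

A clause is a set of literals, written as a disjunction, and a formula is a
set of clauses. A formula is Horn if none of its clauses has two positive
literals. A partial interpretation $I$ is identified with the set of
literals it makes true. We obtain $F|I$ from $F$ by deleting the satisfied
clauses and the false literals.

A tree is either the empty tree $()$ or a triple $(x~T_1~T_2)$, where $T_1$
corresponds to $x$ being false and $T_2$ to $x$ being true. No variable is
repeated along a path. The size $|T|$ is the number of nodes of $T$, empty
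subtrees not being counted. The variables of a tree or formula $A$ form the
set $\var(A)$. A \emph{branch} is the partial interpretation read along a
path from the root to an empty subtree. A tree \emph{refutes} $F$ if each of
its branches falsifies a clause of $F$.

\subsection{Backtracking and DPLL}

DPLL has two simplification rules. Unit propagation makes true the literal
of a one-literal clause. The monotone literal rule makes true a literal
whose negation does not occur. Let $D(F)$ be the result of applying them to
$F$ for as long as possible. The search trees are those of \cite{lib06}.

\begin{definition}
If $F$ contains the empty clause, its only backtracking search tree (BST) is
$()$. Otherwise its BSTs are the trees $(x~T_1~T_2)$ such that
$x\in\var(F)$, $T_1$ is a BST of $F|\{\neg x\}$, and $T_2$ is a BST of
$F|\{x\}$. DPLL search trees (DSTs) are defined in the same way, except that
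at every step the current formula $F$ is first replaced by $D(F)$.
\end{definition}

Every BST of $F$ refutes $F$. A search tree is \emph{optimal} if its size is
minimum.

As in \cite{lib00,lib06}, we tie a variable $u$ to a new variable $u'$, its
\emph{twin}. For a set of variables $U$, let
\[
E_U=\{u\vee\neg u',\ \neg u\vee u' \mid u\in U\}.
\]
If all variables of a formula are paired in this way, the monotone literal
rule adds nothing to unit propagation: an unassigned variable occurs with
both signs if its twin is unassigned, and in a unit clause otherwise. Recall
also that the order of unit propagation is immaterial. Either all orders
reach the empty clause, or all reach the same formula.

\subsection{Resolution}

A resolution step on $x$ derives $\gamma\vee\delta$ from $\gamma\vee x$ and
$\delta\vee\neg x$. A resolution proof of $F$ is a rooted DAG of such steps,
with clauses of $F$ at the leaves and the empty clause at the root. It is
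regular if no path has two steps on the same variable. Its size is the
number of steps.

\subsection{The Decision Problems}

We consider the three problems of \cite{lib06}.

\begin{description}
\item[\textsc{Optimal branching variable (OBV).}] Given $F$ and $x$, decide
whether some optimal search tree of $F$ has root $x$.
\item[\textsc{Optimal tree size (OTS).}] Given $F$ and a number $k$ in
binary, decide whether $F$ has a search tree with at most $k$ nodes.
\item[\textsc{Optimal resolution pair (ORP).}] Given $F$ and
$\gamma,\delta\in F$, decide whether some regular proof of $F$ of minimum
size resolves the leaves $\gamma$ and $\delta$ with each other.
\end{description}

The class \Dlog\ consists of the problems decidable in polynomial time with
logarithmically many queries to an \np\ oracle. All our reductions are
polynomial-time many-one. By a theorem of Wagner \cite{wagner87,wagner90},
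the following form of \textsc{parity(sat)} is \Dlog-hard: given formulae
$F_1,\ldots,F_{2r}$, of which the satisfiable ones are $F_1,\ldots,F_t$ for
some unknown $t\geq 0$, decide whether $t$ is odd.\footnote{The standard
argument is short. Let a machine ask exactly $q=O(\log n)$ queries, and read
a string of answers as a binary number $a$. The correct string is the
largest one whose ``yes'' answers are all true. Over the strings with this
property, let $t$ be the maximum of $2a+e$, where $e=1$ if the machine
accepts with answers $a$, and $e=0$ otherwise. Then $t$ is odd exactly when
the input is accepted. For $1\leq j\leq 2^{q+1}$, Cook's theorem turns the
\np\ statement $t\geq j$ into a formula $F_j$.}

\subsection{Hitting Sets}

A set \emph{hits} another if they intersect. A \emph{hitting set} of a
family $\cH$ is a set that hits every member of $\cH$, and $\tau(\cH)$ is the
minimum size of one. For two families, let
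\[
\cA\cdot\cB=\{S_1\cup S_2\mid S_1\in\cA,\ S_2\in\cB\}.
\]
A set misses some $S_1\cup S_2$ exactly when it misses some $S_1$ and some
$S_2$. So the hitting sets of $\cA\cdot\cB$ are those of $\cA$ together with
those of $\cB$.

\begin{lemma}
\label{member}
Given a family $\cH$ of nonempty sets and an element $x$ of one of them, it
is \Dlog-hard to decide whether $x$ belongs to a minimum hitting set of
$\cH$.
\end{lemma}

\begin{proof}
Take an instance of \textsc{parity(sat)}. We may regard the $F_i$ as
formulae over disjoint sets $X_i$ of $n\geq 1$ variables each. With a new
element $z_i$, let
\[
\cH_i=\{\{u,\neg u\}\mid u\in X_i\}\ \cup\
\{\gamma\cup\{z_i\}\mid\gamma\in F_i\}.
\]
A hitting set of $\cH_i$ has at least $n$ elements, and those with exactly
$n$ are the models of $F_i$. Any truth assignment becomes a hitting set when
$z_i$ is added. Hence $\tau(\cH_i)$ is $n$ if $i\leq t$, and $n+1$
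otherwise. With one more new element $x$, let
\[
\cA=\{\{x\}\}\cup\cH_1\cup\cH_3\cup\cdots\cup\cH_{2r-1},
\qquad
\cB=\cH_2\cup\cH_4\cup\cdots\cup\cH_{2r}.
\]
Then $\tau(\cA)=1+r(n+1)-\lceil t/2\rceil$ and
$\tau(\cB)=r(n+1)-\lfloor t/2\rfloor$. All minimum hitting sets of $\cA$
contain $x$, and none of $\cB$ does. So $x$ is in a minimum hitting set of
$\cH=\cA\cdot\cB$ if and only if $\tau(\cA)\leq\tau(\cB)$, that is, if and
only if $t$ is odd.
\end{proof}

\section{DPLL and Backtracking}
\label{sec-dpll}

Let $\cH=\{S_1,\ldots,S_m\}$ and $x$ be as in Lemma~\ref{member}, and let
$V=S_1\cup\cdots\cup S_m$. We treat the elements of $V$ as variables, add
new variables $y_1,\ldots,y_m$, and define the Horn formula
\[
F_\cH=\{v\mid v\in V\}\ \cup\
\{\neg v\vee y_j\mid 1\leq j\leq m,\ v\in S_j\}\ \cup\
\{\neg y_1\vee\cdots\vee\neg y_m\}.
\]
Its last clause is called the \emph{long clause}.

\begin{lemma}
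\label{core}
The variables of any unsatisfiable subset of $F_\cH$ include
$y_1,\ldots,y_m$ and a hitting set of $\cH$.
\end{lemma}

\begin{proof}
Making all variables true falsifies only the long clause, so the subset
contains it. Making all variables but $y_j$ true falsifies only the clauses
$\neg v\vee y_j$ with $v\in S_j$, so the subset contains one of these.
\end{proof}

\begin{theorem}
\label{backtracking}
For backtracking, OBV is \Dlog-hard, even on Horn formulae.
\end{theorem}

\begin{proof}
Let $T$ be any tree that refutes $F_\cH$. Every truth assignment extends a
branch of $T$, so the clauses whose variables all lie in $\var(T)$ form an
unsatisfiable set. By Lemma~\ref{core},
\begin{equation}
\label{lower}
W_T=\var(T)\cap V\ \text{ is a hitting set, and }\ |T|\geq m+|W_T|.
\end{equation}

Conversely, list a minimum hitting set in any order as $v_1,\ldots,v_h$.
Branch on $v_1,\ldots,v_h,y_1,\ldots,y_m$ in turn, always continuing on the
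true side:
\begin{equation}
\label{path}
(v_1~()~(v_2~()~\cdots(v_h~()~(y_1~()~\cdots(y_m~()~())\cdots))\cdots)).
\end{equation}
Making $v_i$ false falsifies the clause $v_i$. Making $y_j$ false falsifies
$\neg v_i\vee y_j$ for some $v_i\in S_j$. On the true side only the long
clause is falsified, and only at the end. Each variable still occurs when it
is chosen, in its unit clause or in the long clause. So (\ref{path}) is a
BST, and by (\ref{lower}) its size $m+\tau(\cH)$ is optimal.

If $x$ is in a minimum hitting set, listing it first gives an optimal BST
with root $x$. If $x$ is the root of an optimal BST $T$, then $x\in W_T$,
and $W_T$ is a minimum hitting set by (\ref{lower}). The theorem now follows
from Lemma~\ref{member}.
\end{proof}

For DPLL we double the variables, as in \cite{lib00}, so that the two rules
have nothing useful to do.

\begin{theorem}
\label{dpll}
For DPLL, OBV is \Dlog-hard.
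\end{theorem}

\begin{proof}
Write $F$ for $F_\cH$. For a set of literals $\gamma$, let $\gamma'$ be the
same set with each variable replaced by its twin. Define
\[
G=E_{\var(F)}\cup\{\gamma\vee\gamma'\mid\gamma\in F\}.
\]
For a partial interpretation $I$ of $\var(F)$, the formula
$G_I=G|(I\cup I')$ consists of the clauses $\delta\vee\delta'$ with
$\delta\in F|I$, and of the clauses that tie the unassigned twins. It has no
unit clause and no monotone literal, and it contains the empty clause exactly
when $F|I$ does. DPLL starts at $G_\emptyset$. If it branches in $G_I$ on
$u$ or on $u'$, unit propagation copies the value to the twin, which gives
$G_{I\cup\{\neg u\}}$ on the left and $G_{I\cup\{u\}}$ on the right.

Therefore every BST of $F$ is a DST of $G$, and erasing the primes from a
DST of $G$ gives a tree that refutes $F$. So the trees (\ref{path}) are DSTs
of $G$, and (\ref{lower}) applies to every DST of $G$ once its primes are
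erased. As before, $x$ is the root of an optimal DST if and only if it
belongs to a minimum hitting set.
\end{proof}

\section{Restricted-Branching DPLL}
\label{sec-restricted}

In this variant the instance includes a set $X$ of variables, whose values
determine all others by unit propagation, and only variables of $X$ may
label the nodes of a DST. Both OBV and OTS are \nppp-hard in this setting
\cite{lib06}. We show that they are \pspace-complete, which implies that
result because $\nppp\subseteq\pspace$.

Since branching on the $y_j$ can now be forbidden, a variant of $F_\cH$
makes DPLL test whether its own choices form a hitting set. Let
$\cH=\{S_1,\ldots,S_m\}$ be a nonempty family of sets of literals over $X$,
each containing two complementary literals. Define
\begin{align*}
R_\cH={}&E_{X\cup\{y_1,\ldots,y_m\}}\ \cup\
\{\neg l\vee y_j\mid 1\leq j\leq m,\ l\in S_j\}\\
&\cup\ \{\neg y_1\vee\neg y_1'\vee\cdots\vee\neg y_m\vee\neg y_m'\}.
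\end{align*}

\begin{lemma}
\label{stop}
With branching restricted to $X$, the DSTs of $R_\cH$ are the trees over $X$
in which each path ends exactly when its literals first form a hitting set
of $\cH$.
\end{lemma}

\begin{proof}
Because of the twins, only unit propagation matters. From a partial
interpretation $I$ of $X$, it copies $I$ to the twins, and makes $y_j$ and
$y_j'$ true for each $S_j$ hit by $I$. If all sets are hit, the last clause
is falsified. Otherwise that clause keeps at least two literals, and so does
every other clause not yet satisfied. Propagation then stops, and every
unassigned variable of $X$ still occurs, next to its twin.
\end{proof}

A total interpretation of $X$ hits every $S_j$, so it does determine all the
other variables.

\begin{theorem}
\label{restricted}
For restricted-branching DPLL, OBV and OTS are \pspace-complete.
\end{theorem}

\begin{proof}
Optimal sizes can be computed in polynomial space by evaluating the
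recursive definition of DSTs depth-first. For hardness we use the
\pspace-complete problem \cite{sm} of deciding whether
$Q=\exists a_1\forall b_1\cdots\exists a_n\forall b_n\,\phi$ is true, where
$\phi$ is a set of clauses. We may assume that $a_1$ does not occur in
$\phi$.

Round $i$ has four variables $z_{i,p,c}$, with $p,c\in\{0,1\}$. The literal
that gives $z_{i,p,c}$ the value $d\in\{0,1\}$ is called a \emph{move} of
round $i$ with \emph{tag} $p$, and it \emph{plays} $a_i=c$ and $b_i=d$. Thus
the choice of a variable sets $a_i$, and its value sets $b_i$. Let $\cA$
consist of the following sets:
\begin{enumerate}
\item for each $i$, the moves of round $i$;
\item for each $i<n$ and each $p$, the moves of round $i$ that play
$b_i\neq p$, together with the moves of round $i+1$ that have tag $p$;
\item for each clause of $\phi$, the moves that play a value satisfying it.
\end{enumerate}
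The hitting sets of $\cA$ of size $n$ are then the sets with one move per
round, in which the tag in round $i+1$ equals $b_i$ for all $i<n$, and the
values played satisfy $\phi$. For a number $N\geq n$ to be fixed below, take
new variables $w_1,\ldots,w_N$, and let
$\cB=\{\{w_j,\neg w_j\}\mid 1\leq j\leq N\}$ and $\cH=\cA\cdot\cB$. The
formula is $R_\cH$, and $X$ consists of the variables $z_{i,p,c}$ and $w_j$.

Every hitting set of $\cH$ has at least $n$ elements. By Lemma~\ref{stop},
every DST has size at least $2^n-1$, with equality exactly when all its
branches have length $n$. Call such a DST \emph{tight}.

If $Q$ is true, fix a winning strategy with $a_1=0$. In round $i$ branch on
$z_{i,p,c}$, where $p=b_{i-1}$ (with $b_0=0$) and $c$ is the value that the
strategy gives to $a_i$. This is a tight DST with root $z_{1,0,0}$.

Conversely, suppose that all branches of some tight DST are hitting sets of
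$\cA$. Each has one move per round. If a node of round $i+1$ with tag $p$
were above a node of round $i$, a branch taking the value $1-p$ at the lower
node would have the wrong tag in round $i+1$. So the rounds occur in order
on every branch. The tree therefore chooses each $a_i$ as a function of
$b_1,\ldots,b_{i-1}$ and always satisfies $\phi$, which means that $Q$ is
true.

For OTS take $N=n+1$. No branch of a tight DST is a hitting set of $\cB$, so
$Q$ is true if and only if there is a DST of size at most $2^n-1$. For OBV
take $N=n$. The complete tree over $w_1,\ldots,w_n$ is a tight DST, so the
optimal DSTs are the tight ones. If a tight DST has root $z_{1,0,0}$, none
of its branches is a hitting set of $\cB$. Hence $Q$ is true if and only if
$z_{1,0,0}$ is an optimal branching variable.
\end{proof}

\section{Regular Resolution}
\label{sec-resolution}

The problem ORP is shown in \cite{lib06} to be \np-hard and \conp-hard. The
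formula of Section~\ref{sec-dpll} gives more, since resolution also spends a
step on each variable it mentions.

\begin{theorem}
ORP is \Dlog-hard, even on Horn formulae.
\end{theorem}

\begin{proof}
Let $\cH$ and $x$ be as in Lemma~\ref{member}, with the sets numbered so
that $x\in S_1$. We ask about the formula $F_\cH$ and the pair formed by its
long clause and $\neg x\vee y_1$.

The leaves of a proof form an unsatisfiable set, and each of their variables
must be resolved on before the root is reached. By Lemma~\ref{core}, the
variables of $V$ in the leaves form a hitting set $W$, and the proof has at
least $m+|W|$ steps.

Conversely, take a minimum hitting set and choose from it an element
$v_j\in S_j$ for each $j$, repetitions allowed. Resolve the long clause with
$\neg v_1\vee y_1,\ldots,\neg v_m\vee y_m$ in turn. The result has at most
$\tau(\cH)$ literals, which we remove with unit clauses. This proof is
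regular, and the optimal size is therefore $m+\tau(\cH)$.

If $x$ is in a minimum hitting set, the choice $v_1=x$ gives an optimal
proof that begins with our pair. If an optimal proof resolves our pair, its
set $W$ is a minimum hitting set containing $x$.
\end{proof}

\section{Conclusions}
\label{sec-conclusions}

The \Dlog-hardness of optimal branching has nothing to do with formulae that
are hard to refute. It already appears when the optimal trees are paths with
at most one node per variable, and it comes from having to select a smallest
set of variables.

For backtracking on Horn formulae, this is the exact complexity. An
unsatisfiable Horn formula without the empty clause has a positive unit
clause, and branching on such clauses gives a BST with at most one node per
variable. Binary search then finds the optimal size with logarithmically
many \np\ queries, and one more query decides whether a given root attains
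it. So OBV for backtracking is \Dlog-complete on Horn formulae.

Covering problems are a familiar source of \np-hardness for proof size
\cite{abmp} and, as we recall it, also underlie the \np-hardness proof of
\cite{lib00}. What lifts such a reduction to \Dlog\ is that it preserves
which elements occur in optimal solutions, as well as the optimal value.
Lemma~\ref{stop} is an instance of the known correspondence between unit
propagation and monotone circuits \cite{bknw}. Closest to
Theorem~\ref{restricted} are the result of Loff and Milovanov \cite{lm} that
the decision tree depth of a function given by a circuit is \pspace-hard,
also by a reduction from quantified formulae, and the result of Gl\"aser and
Pfetsch \cite{gp} that the minimum size of a branch-and-bound tree is
\#P-hard to compute.

We have not revisited the results of \cite{lib06} on proof size for
unrestricted branching and for regular resolution. Nor do we determine the
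complexity of unrestricted OBV on arbitrary formulae, which lies between
\Dlog\ and \pspace. The binary search above works whenever optimal trees are
polynomially bounded. Unless the classes involved collapse, a proof of
hardness for a larger class will therefore need formulae with
superpolynomial optimal trees.

\end{document}
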